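\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof}. }
\newcommand{\fin}{\;\;\;$\diamondsuit$\medskip}

\begin{document}

\title{First integrals, singular trajectories\\ and the exact range of solvability by quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Grillo and Padr\'on says that a Hamiltonian system can be solved by quadratures wherever one knows first integrals that are \textbf{independent} and \textbf{isotropic}. We determine what is left of these two conditions for real analytic systems. To a Hamiltonian and any list of its first integrals we attach an integer $d\geq0$, the defect, which vanishes exactly when these functions and their iterated Poisson brackets are generically isotropic. If $d=0$, every trajectory can be constructed, around every instant, with a single quadrature. This includes the trajectories along which the integrals are dependent, however degenerate the singularity. An analogous result holds for Poisson and non-Hamiltonian systems. If $d>0$, there is a local canonical transformation after which no arc of any orbit can be obtained from the data by finitely many compositions, derivatives, implicit functions and quadratures. Hence $d=0$ is the weakest local, canonically invariant condition on first integrals that ensures exact solvability. The converse rests on a result of separate interest: a generic entire Hamiltonian with at least two degrees of freedom has no constructible orbit.
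\end{abstract}

\section{Introduction}

Take a system in the plane,
\[
\dot x=f(x,y),\qquad \dot y=g(x,y),
\]
with a known first integral $F$. Near a point where $f$ and $\partial F/\partial y$ do not vanish, the equation $F=c$ gives $y=y(x)$, and the motion follows by inverting
\[
t=\int^{x}\frac{ds}{f(s,y(s))}.
\]
An implicit function and a primitive have been enough. This is the model of what is meant by \textbf{exact solvability}, or \textbf{integration by quadratures}. The recipe breaks down if $dF$ vanishes along the trajectory. For an analytic $F$ in the plane the repair is easy, because the orbit is then cut out by some derivative of $F$. In higher dimension the critical set of the integrals may be large, and may carry a dynamics that their values do not see. Nor does it help to approach such a trajectory by regular ones: if limits were admitted, Picard's iteration would ``solve'' every equation.

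\bigskip

Let $H$ be a Hamiltonian on a connected open set $A\subseteq\R^{2n}$, and let $F_1,\dots,F_l$ be first integrals. The non-commutative integrability of Mishchenko and Fomenko \cite{mf}, which goes back to Lie's function groups (see \cite{car,ts}), asks for three properties:
\begin{enumerate}
\item (\textbf{independence}) $dF_1\wedge\dots\wedge dF_l$ has no zeros;
\item (\textbf{isotropy}) the kernel of the matrix $(\{F_i,F_j\})$ has dimension $2n-l$;
\item (\textbf{closure}) the brackets $\{F_i,F_j\}$ are functions of $F_1,\dots,F_l$.
\end{enumerate}
Grillo and Padr\'on \cite{gp} and Grillo \cite{gr} proved that the first two already give exact solvability. Their method, an extended Hamilton--Jacobi theory, was later carried over to contact manifolds \cite{gpc} and to systems with symmetry \cite{gmp}. Other criteria use solvable algebras of vector fields \cite{cfgr}, concern special level sets (the Kozlov--Kolesnikov theorem, see \cite{akn}), or replace quadratures by Pfaffian equations \cite{psz}. These results give sufficient conditions, and they assume that the functions or fields involved are independent where the solution is sought. The singular set of an integrable system has been studied mainly through normal forms and torus actions (see the survey \cite{zu}).

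\bigskip

Two questions remain. Is independence needed? Can isotropy be replaced by something weaker? To answer them, let $H$ be analytic and non-constant, and let $F$ be any finite list of analytic first integrals. Denote by $\mathfrak g$ the Lie algebra generated by $H$ and $F$ under the Poisson bracket. Choose in $\mathfrak g$ a generically independent list $G=(G_1,\dots,G_l)$ of maximal length, with $G_1=H$, and let $\rho$ be the maximal rank of $(\{G_i,G_j\})$. We call
\begin{equation}\label{defect}
d=n-l+\rho/2
\end{equation}
the \textbf{defect} of $(H,F)$.

Let $A_{\rm reg}$ be the open dense set where $G$ is independent and the rank $\rho$ is attained. There, every element of $\mathfrak g$ is locally a function of $G$. The symplectic form restricted to $\mathsf{Ker}\,DG$ has a kernel of dimension $l-\rho$, and hence rank $2d$. So $d\geq0$, it does not depend on the choice of $G$, and $d=0$ if and only if $G$ is isotropic on $A_{\rm reg}$. This is the usual \emph{completeness} of $\mathfrak g$ \cite{jo}. It holds as soon as some elements of $\mathfrak g$ are independent and isotropic on a non-empty open set.

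\bigskip

The paper has two main results.
\begin{description}
\item[a.] If $d=0$, then \emph{every} trajectory in $A$ can be constructed from $H$ and $F$, around every instant, with one quadrature (Theorem \ref{A}). Nothing is assumed about the singularities of $F$.
\item[b.] If $d>0$, then around each point of $A_{\rm reg}$ there is a canonical transformation $\psi$ such that \emph{no} arc of an orbit of $H\circ\psi$ can be constructed from $H\circ\psi$ and $F\circ\psi$. This remains so if any countable list of special functions, fixed beforehand, is allowed (Theorem \ref{B}).
\end{description}

For \textbf{a} we combine the characteristic function of \cite{gp,gr} with a variant of Ziglin's lemma on leading terms of first integrals \cite{zi}. That lemma is normally used to study the variational equation along a solution that is already known \cite{mr,mp}. Here the solution is the unknown.

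Result \textbf{b} does not follow from the generic absence of first integrals \cite{mm}, since a particular orbit might have a formula for some other reason. The impossibility theorems of differential and topological Galois theory \cite{kh} do not admit general implicit functions, on which the Liouville theorem relies. The theorem of Maximovi\v c and Schmidt \cite{sc} concerns general solutions of scalar equations written in a prescribed form. The use of Baire-generic functions to defeat a list of operations is taken from Le Gal \cite{lg} and from Jones, Kirby, Le Gal and Servi \cite{jkls}, whose lists do not include integration. We deal with integration by means of wave front sets. To our knowledge, neither \textbf{a} nor \textbf{b} has appeared before.

\bigskip

The plan is as follows. Section 2 shows how to restore the independence of first integrals along a given trajectory. Section 3 proves \textbf{a} and its Poisson and non-Hamiltonian versions. Section 4 treats generic Hamiltonians, and Section 5 deduces \textbf{b}. The lemma on wave front sets is proved in the Appendix.

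\bigskip

\textbf{Notation, conventions and the meaning of ``constructed''.}
\begin{itemize}
\item Functions are real analytic on open subsets of Euclidean spaces, unless otherwise stated. Functions or vector fields on a connected set are \textbf{generically independent} if they are independent at one point, and hence on an open dense set.
\item We write $\theta=\mathbf p\cdot d\mathbf q$ and $\omega=-d\theta$. The field $X_H$ is defined by $\omega(X_H,\cdot)=dH$, so that $X_Hf=\{f,H\}$. An \textbf{arc of an orbit} is the image of an open time interval on which a trajectory is an embedding.
\item A class $\cC$ of functions is \textbf{closed} if it contains all real polynomials and satisfies the following rules. A map or a tensor is in $\cC$ when its components are.
\begin{description}
\item[(E1)] Restrictions of members of $\cC$ to open sets are in $\cC$, and so is any function that is locally in $\cC$.
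\item[(E2)] $\cC$ is stable under composition and partial derivatives.
\item[(E3)] If $\Phi\in\cC$ and $y(x)$ satisfies $\Phi(x,y(x))=0$ and $\det\partial_y\Phi(x,y(x))\neq0$, then $y\in\cC$.
\item[(E4)] If $g$ is analytic and $x_1g\in\cC$, then $g\in\cC$.
\end{description}
In particular, $\cC$ is stable under arithmetic operations and local inversion of maps.
\item A \textbf{quadrature} of a function $f$, defined near $[0,1]\times U$, is the function $x\mapsto\int_0^1f(s,x)\,ds$ on $U$. This covers primitives and definite integrals with parameters.
\item Given a set $\cK$ of known functions, $\cE(\cK)$ is the smallest closed class containing $\cK$, and $\cQ(\cK)$ is the smallest one that is also stable under quadratures. Members of $\cQ(\cK)$ \textbf{can be constructed from} $\cK$. A function is constructed \textbf{with $r$ quadratures} if it belongs to $\cE(\cK\cup\{W_1,\dots,W_r\})$, where each $W_i$ is a quadrature of a member of $\cE(\cK)$. This is a precise form of the notion used in \cite[Section 2.1]{gr}.
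\end{itemize}

\section{First integrals along a singular trajectory}

In this section $\cC$ is a closed class, $X\in\cC$ is a vector field near $a\in\R^m$, and $\gamma$ is the trajectory with $\gamma(0)=a$. ``Along $\gamma$'' means for small $t$. We do not assume that $\gamma\in\cC$.

\subsection{The smallest known manifold containing a trajectory}

\begin{lem}\label{env}
There are coordinates $(x,y)\in\R^{m-e}\times\R^e$ of class $\cC$, centered at $a$, with the following property: a function of $\cC$ defined near $a$ vanishes along $\gamma$ if and only if it vanishes on $N=\{y=0\}$ near $a$. Moreover, $X$ is tangent to $N$.
\end{lem}

\pf Let $\mathcal I$ be the set of germs at $a$ of functions of $\cC$ that vanish along $\gamma$. It is stable under $X$. Choose $y_1,\dots,y_e\in\mathcal I$ whose differentials form a basis of $\{df(a):f\in\mathcal I\}$, and complete them with affine functions $x$. Then $\gamma$ lies in $N$. Write
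\[
X=U(x,y)\cdot\partial_x+V(x,y)\cdot\partial_y .
\]
The field $\bar X=U(x,0)\cdot\partial_x$ on $N$ is in $\cC$ and has $\gamma$ as a trajectory. Let $\phi_t$ be its flow.

Let $\mathcal J$ consist of the members of $\mathcal I$ that depend only on $x$. It is stable under $\bar X$. By the choice of $y$, all its members have zero differential at the origin. For $f\in\mathcal J$, the map $t\mapsto d(f\circ\phi_t)(0)$ is analytic, and its $k$-th derivative at $t=0$ is $d(\bar X^kf)(0)=0$. Hence $df$ vanishes along $\gamma$, that is, $\partial f/\partial x_i\in\mathcal J$. Iterating, all derivatives of $f$ vanish at the origin, so $f=0$.

If now $f\in\mathcal I$, then $f(x,0)\in\mathcal J$, and $f$ vanishes on $N$. Applied to $Xy_i$, this gives $V(x,0)=0$.\fin

We now rescale the directions transverse to $N$. On the space of variables $(x,\eta,\ep)\in\R^{m+1}$ define
\begin{equation}\label{lift}
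\pi(x,\eta,\ep)=(x,\ep\eta),\qquad
Y=U(x,\ep\eta)\cdot\partial_x+\frac{V(x,\ep\eta)}{\ep}\cdot\partial_\eta .
\end{equation}
Since $V(x,0)=0$, the field $Y$ is analytic across $E=\{\ep=0\}$, and $Y\in\cC$ by (E4). It satisfies $Y\ep=0$ and $D\pi\cdot Y=X\circ\pi$. Outside $E$, the map $(\pi,\ep)$ is a local diffeomorphism.

We call the points $(0,\eta,0)$ the \textbf{lifts} of $a$. The trajectory of $Y$ through any of them projects onto $\gamma$. On $E$ the equation for $\eta$ is linear, so that trajectory is $(\gamma(t),L(t)\eta,0)$, with a matrix $L(t)$ such that $L(0)$ is the identity.

The next lemma allows us to avoid any known invariant set by changing the lift.

\begin{lem}\label{move}
Let $f\in\cC$ be a vector-valued function on a connected neighborhood in $E$ of a lift $(0,\eta_0,0)$. Suppose that $f\not\equiv0$ and that its zero set is invariant under $Y$. Then $f(0,\eta)\neq0$ for some $\eta$ arbitrarily close to $\eta_0$.
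\end{lem}

\pf Otherwise, invariance gives $f(\gamma(t),L(t)\eta)=0$ for all $(t,\eta)$ near $(0,\eta_0)$. Since $L(t)$ is invertible, $f(\gamma(t),\eta)=0$ for all $(t,\eta)$ near $(0,\eta_0)$. For each fixed $\eta$, the function $f(\cdot,\eta)$ is in $\cC$ and vanishes along $\gamma$, so it vanishes identically by Lemma \ref{env}. Thus $f\equiv0$, a contradiction.\fin

\subsection{From generic independence to independence}

\begin{prop}\label{key}
Let $G_1,\dots,G_l\in\cC$ be generically independent first integrals of $X$ near $a$. Then there are a lift $z_0$ of $a$, an integer $k\geq0$ and first integrals $\Lambda_1,\dots,\Lambda_l\in\cC$ of $Y$ near $z_0$, such that $\ep,\Lambda_1,\dots,\Lambda_l$ are independent at $z_0$ and
\begin{equation}\label{wedge}
d\ep\wedge d(G_1\circ\pi)\wedge\dots\wedge d(G_l\circ\pi)=\pm\,\ep^k\,d\ep\wedge d\Lambda_1\wedge\dots\wedge d\Lambda_l .
\end{equation}
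\end{prop}

\pf Start with any lift and with $\Lambda_i=G_i\circ\pi$. The form $\Theta=d\ep\wedge d\Lambda_1\wedge\dots\wedge d\Lambda_l$ is not identically zero. Let $\ep^k$ be the highest power of $\ep$ dividing it. By analyticity, $k$ does not change when the lift is moved slightly. Put $\lambda_i=\Lambda_i|_E$.

If $k>0$, the maximal rank $s$ of $(\lambda_1,\dots,\lambda_l)$ is less than $l$. Reorder so that $d\lambda_1\wedge\dots\wedge d\lambda_s\not\equiv0$. This form is preserved by the flow of $Y$ on $E$, so by Lemma \ref{move} we may move the lift to a point where it does not vanish. Near that point the rank is constant, and therefore
\[
\lambda_l=P(\lambda_1,\dots,\lambda_s)
\]
for some function $P$, which is a constant if $s=0$. We have $P\in\cC$, because $P$ is the expression of $\lambda_l$ in coordinates formed by $\lambda_1,\dots,\lambda_s$ and affine functions. Replace $\Lambda_l$ by
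\[
\frac{\Lambda_l-P(\Lambda_1,\dots,\Lambda_s)}{\ep}.
\]
This function is analytic, belongs to $\cC$ and is a first integral of $Y$. The replacement changes $\Theta$ into $\Theta/\ep$.

After $k$ such steps, \eqref{wedge} holds and $d\lambda_1\wedge\dots\wedge d\lambda_l\not\equiv0$. A last application of Lemma \ref{move} gives $z_0$.\fin

For $\ep\neq0$, Eq.\ \eqref{wedge} says that $(\ep,G\circ\pi)$ and $(\ep,\Lambda)$ have differentials with the same span. So they have locally the same level sets there, and the new ones extend regularly to $E$.

When the number of integrals is maximal, we get the trajectory itself.

\begin{cor}\label{full}
Suppose that $\partial_\tau+X$ has $m$ generically independent first integrals of class $\cC$ near $(0,a)\in\R\times\R^m$. Then $\gamma\in\cC$ near $t=0$.
\end{cor}

\pf Apply Proposition \ref{key} to $\partial_\tau+X$. The resulting field $Y$ on $\R^{m+2}$ annihilates $\ep,\Lambda_1,\dots,\Lambda_m$, while $Y(\tau\circ\pi)=1$. Hence $\Psi=(\tau\circ\pi,\ep,\Lambda)$ is a coordinate system of class $\cC$ at $z_0$, and
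\[
(t,\gamma(t))=\pi\big(\Psi^{-1}(t,0,\Lambda(z_0))\big).\;\;\;\diamondsuit
\]

\medskip

\textbf{Example 1.} Let $H=|\mathbf p|^2/2+\mathcal V(|\mathbf q|)$, with $\mathbf q\in\R^3\setminus\{0\}$, and let $F=(L_1,L_2)$ be two components of the angular momentum. Their bracket is $L_3$, so $l=4$, $\rho=2$ and $d=0$. The functions $H,L_1,L_2,L_3$ are dependent along the radial motions. These motions are elementary, but they show the mechanism.

For a motion on the $q_3$-axis it is enough to put $(q_1,q_2,p_1,p_2)=\ep(\eta_1,\dots,\eta_4)$ and to take $\Lambda_4=H\circ\pi$ together with
\[
\Lambda_1=\frac{L_1}{\ep}=\eta_2p_3-q_3\eta_4,\quad
\Lambda_2=\frac{L_2}{\ep}=q_3\eta_3-\eta_1p_3,\quad
\Lambda_3=\frac{L_3}{\ep^2}=\eta_1\eta_4-\eta_2\eta_3 .
\]
From $q_3\Lambda_3=-\eta_1\Lambda_1-\eta_2\Lambda_2$ one sees that these four functions are independent on $E$ wherever $(\Lambda_1,\Lambda_2)\neq0$ and $(q_3,p_3)$ is not an equilibrium. Here $k=4$.\fin

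\begin{rem}
The manifold $N$ need not be guessed. Start with $N=\R^m$. Its defining property is used only for the tangency of $X$ and in Lemma \ref{move}. If either fails, we have in hand a function $f\in\cC$ that vanishes along $\gamma$ but not on $N$. By the proof of Lemma \ref{env}, some $\bar X^k\partial^\alpha f$ then vanishes along $\gamma$ and has non-zero differential on $N$ at $a$. We add it to the equations of $N$ and start again, which can happen at most $m$ times. Vanishing along $\gamma$ means $X^kf(a)=0$ for all $k$, so it can be expressed without knowing $\gamma$. We do not claim an algorithm for deciding such identities.
\end{rem}

\section{From zero defect to exact solvability}

\subsection{Degenerate complete solutions}

Assume that $d=0$ and fix any point $a\in A$. Apply Proposition \ref{key} to $X_H$ and $G$, with $\cC=\cE(H,F)$. Put $r=2n-l$, and complete $\lambda=\Lambda$ and $\ep$ to a coordinate system $(u,\lambda,\ep)$ on a box around $z_0$, using $r$ affine functions $u_i$ that vanish at $z_0$. In these coordinates $Y$ has only $u$-components. Write $\Sigma(u,\lambda,\ep)$ for the map $\pi$, and set
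\[
\beta=\Sigma^*\theta,\qquad \Omega=\Sigma^*\omega=-d\beta .
\]

For $\ep\neq0$, the map $\Sigma(\cdot,\cdot,\ep)$ is a local diffeomorphism, and $\Sigma(\cdot,\lambda,\ep)$ parametrizes a piece of a level set of $G$. Since $G_1=H$ and $d=0$, we obtain
\begin{equation}\label{iso}
H\circ\Sigma=\bar H(\lambda,\ep),\qquad \Omega(\partial_{u_i},\partial_{u_j})=0,
\end{equation}
first on a dense set and then everywhere by continuity. Thus, for $\ep\neq0$, $\Sigma$ is a generalized complete solution of the Hamilton--Jacobi equation in the sense of \cite{gr}. At $\ep=0$ it collapses into $N$, but it remains analytic.

By \eqref{iso}, $\beta$ is closed in the variables $u$. So the quadrature
\begin{equation}\label{W}
W(u,\lambda,\ep)=\int_0^1\sum_{i=1}^r u_i\,\beta(\partial_{u_i})(su,\lambda,\ep)\,ds
\end{equation}
satisfies $\partial W/\partial u_i=\beta(\partial_{u_i})$. Following \cite{gp,gr}, define
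\begin{equation}\label{phi}
\varphi_j=\frac{\partial W}{\partial\lambda_j}-\beta(\partial_{\lambda_j}),\qquad j=1,\dots,l.
\end{equation}

\begin{prop}\label{angles}
We have $Y\varphi_j=\partial\bar H/\partial\lambda_j$ everywhere, and the matrix $\partial\varphi/\partial u$ has rank $r$ for $\ep\neq0$.
\end{prop}

\pf Differentiating \eqref{phi},
\[
\frac{\partial\varphi_j}{\partial u_i}=\partial_{\lambda_j}\big(\beta(\partial_{u_i})\big)-\partial_{u_i}\big(\beta(\partial_{\lambda_j})\big)=\Omega(\partial_{u_i},\partial_{\lambda_j}).
\]
Therefore
\[
Y\varphi_j=\Omega(Y,\partial_{\lambda_j})=\omega(X_H,D\Sigma\cdot\partial_{\lambda_j})=\frac{\partial\bar H}{\partial\lambda_j}.
\]
If a combination $v$ of the $\partial_{u_i}$ annihilates all the $\varphi_j$, then $\Omega(v,\partial_{\lambda_j})=0$ for all $j$. Also $\Omega(v,\partial_{u_i})=0$ by \eqref{iso}. On a slice $\ep=\mathrm{const}\neq0$ the form $\Omega$ is non-degenerate, so $v=0$.\fin

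The rank may drop at $\ep=0$, which is where our trajectory lies. However, the functions
\begin{equation}\label{ints}
\ep,\qquad\lambda_j,\qquad\varphi_j-\tau\,\frac{\partial\bar H}{\partial\lambda_j}
\end{equation}
are first integrals of $\partial_\tau+Y$, analytic near $(0,z_0)$. By Proposition \ref{angles}, $1+l+r=2n+1$ of them are generically independent. They belong to the closed class $\cE(H,F,W)$.

We can therefore apply Corollary \ref{full} to $Y$ and to this larger class. The trajectory of $Y$ through $z_0$ is in $\cE(H,F,W)$, and so is its projection $\gamma$. Since $a$ was arbitrary, we have proved:

\begin{thm}\label{A}
If $(H,F)$ has zero defect, then every trajectory of $H$ can be constructed from $H$ and $F$. Around each instant, one quadrature is enough.
\end{thm}

\begin{rem}
The number one cannot be lowered. For polynomial data the members of $\cE(H,F)$ are locally algebraic, while the non-constant trajectories of the harmonic oscillator are not.
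\end{rem}

\begin{rem}
If $G$ is independent at $a$, no rescaling is needed. Then \eqref{W} and \eqref{phi} reduce to the construction of \cite{gr}, which is valid for $C^\infty$ data. The treatment of singular points uses analyticity, and we make no claim about singular trajectories of smooth systems.
\end{rem}

\subsection{Non-Hamiltonian and Poisson systems}

The same method applies to systems that are integrable in the sense of Bogoyavlenskij \cite{bo}.

\begin{thm}\label{bog}
Let $X,Z_1,\dots,Z_r$ be commuting vector fields on a connected open subset of $\R^m$, with common first integrals $G_1,\dots,G_l$, where $l+r=m$. Suppose that the $Z_i$ are generically independent, and that so are the $G_j$. Then every trajectory of $X$ can be constructed from these data, around each instant, with $r$ quadratures.
\end{thm}

\pf Let $\cC$ be the closed class generated by the data, and take $z_0$, $Y$ and $(u,\lambda,\ep)$ as above. If $Z_i=U_i\cdot\partial_x+V_i\cdot\partial_y$, put
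\[
Z_i'=\ep\,U_i(x,\ep\eta)\cdot\partial_x+V_i(x,\ep\eta)\cdot\partial_\eta .
\]
Then $Z_i'\ep=0$ and $D\pi\cdot Z_i'=\ep Z_i\circ\pi$. So the fields $Y,Z_i'$ commute and have only $u$-components, first for $\ep\neq0$ and then everywhere.

The determinant $\Delta=\det(Z_i'u_j)$ is not identically zero. Since $Y$ preserves $Z_1'\wedge\dots\wedge Z_r'$, it satisfies $Y\Delta=(\mathrm{div}_uY)\Delta$. Write $\Delta=\ep^\kappa\Delta_0$ with $\Delta_0|_E\not\equiv0$. The function $\Delta_0$ obeys the same equation, so its zero set is invariant. By Lemma \ref{move} we may assume that $\Delta_0(z_0)\neq0$, and we center $u$ again at $z_0$.

For $\ep\neq0$, let $\alpha^1,\dots,\alpha^r$ be the $1$-forms in the variables $u$ dual to the $Z_i'$. The commutation relations imply that they are closed in $u$ and that $\alpha^i(Y)$ does not depend on $u$. By Cramer's rule, $\ep^\kappa\alpha^i$ extends analytically to $E$, with coefficients in $\cC$. Let $\varphi^i$ be its primitive in $u$, obtained as in \eqref{W}. The functions
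\[
\ep,\qquad\lambda_j,\qquad\varphi^i-\tau\,\ep^\kappa\alpha^i(Y)
\]
are $m+1$ generically independent first integrals of $\partial_\tau+Y$. Corollary \ref{full} ends the proof.\fin

Now let $H$ and $F$ be a Hamiltonian and a list of first integrals for a known analytic Poisson bracket on a connected open subset of $\R^m$. Define $\mathfrak g$ and $G$ as in the Introduction.

\begin{cor}\label{poi}
Suppose that $\mathsf{Ker}\,DG\subseteq\mathsf{span}\{X_{G_1},\dots,X_{G_l}\}$ on some non-empty open set. Then every trajectory of $H$, including those on singular symplectic leaves, can be constructed from $H$, $F$ and the bracket.
\end{cor}

\pf Let $P=(\{G_i,G_j\})$. Cramer's rule gives vectors $\xi$, polynomial in the entries of $P$, that lie in $\mathsf{Ker}\,P$ and generically span it. The fields $Z_\xi=\sum_j\xi_jX_{G_j}$ are analytic everywhere. They annihilate $G$, and they commute with $X_H$ because the $\xi_j$ and the $G_j$ are first integrals. By hypothesis they span $\mathsf{Ker}\,DG$ on some open set.

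It remains to see that they commute with each other, for which we use the computation of \cite[Proposition 1]{gr}. Work on a small open set where $G$ is independent, so that $P$ and the $\xi$ are functions of $G$. Along the level $G=c$, the fields $Z_\xi$ and $Z_{\xi'}$ are tangent to that level and coincide with $X_f$ and $X_{f'}$, where $f=\xi(c)\cdot G$ and $f'=\xi'(c)\cdot G$. The function $\{f,f'\}=\xi(c)^tP(G)\,\xi'(c)$ has zero differential on the level, as one sees by differentiating $\xi^tP\xi'=0$ and using $P\xi=P\xi'=0$. Hence $[Z_\xi,Z_{\xi'}]=0$ on an open set, and so everywhere. Theorem \ref{bog} now applies to $m-l$ of these fields.\fin

\section{Hamiltonians with no constructible orbit}

Fix an even number $m\geq4$ and a countable set $\cK$ of known functions. It may contain, for instance, all the classical special functions, with their parameters taken as variables. Let $B$ be the separable Banach space of entire Hamiltonians on $\R^m$ of the form
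\[
h=\sum_\alpha h_\alpha\,\frac{x^\alpha}{\alpha!},\qquad\|h\|=\sum_\alpha|h_\alpha|<\infty .
\]
It contains the polynomials. Since $|\partial^\alpha h(x)|\leq\|h\|\,e^{|x_1|+\dots+|x_m|}$, the evaluation $(h,x)\mapsto h(x)$ is of class $C^\infty$.

We shall show that, for generic $h$, a formula for an orbit would yield another one with fewer nested quadratures. The reason is that the response of an orbit to a perturbation of $h$ is an integral along that same orbit, so the orbit must already appear inside the integrands of the formula.

\subsection{Formulas and their variations}

For $h\in B$, let $\cQ_0(h)$ be the smallest class that contains $\cK$, $h$ and the polynomials and satisfies (E1)--(E3). Let $\cQ_{k+1}(h)$ be the smallest class that satisfies (E1)--(E3) and contains the members of $\cQ_k(h)$ and their quadratures. By $\cQ_{-1}(h)$ we mean the constants.

The functions that are locally in some $\cQ_k(h)$ form a class that satisfies (E1)--(E3) and, by compactness of $[0,1]$, is stable under quadratures. It also satisfies (E4): if $f=x_1g$, then $g=\int_0^1(\partial_1f)(sx_1,x_2,\dots)\,ds$ near $x_1=0$. So this class is $\cQ(\cK\cup\{h\})$.

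We need to follow a construction when $h$ varies. A \textbf{formula} will be a $C^\infty$ function $\Phi(h,x)$ on an open subset of some $B\times\R^N$, analytic in $x$, obtained as follows. The initial formulas are the polynomials in $x$ with rational coefficients, the members of $\cK$ and the evaluation $h(x)$. The operations are:
\begin{enumerate}
\item[(i)] composition $\Phi(h,\Psi_1(h,x),\dots,\Psi_s(h,x))$ and derivatives in $x$, on their natural domains;
\item[(ii)] solution $y(h,x)$ of a square system of formulas $\Phi(h,x,y)=0$. Here $(h,x)$ ranges over a member $O$ of a fixed countable base of $B\times\R^N$, and $y$ over an open box $D$ with rational vertices. We require that $\Phi$ be defined and $\det\partial_y\Phi\neq0$ on $O\times D$, and that there be exactly one solution in $D$ for each point of $O$;
\item[(iii)] quadrature $\int_0^1\Phi(h,s,x)\,ds$, on its natural domain.
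\end{enumerate}
Let $\fS_0$ be generated from the initial formulas by (i) and (ii). Let $\fS_{k+1}$ be generated by (i) and (ii) from the members of $\fS_k$ and their quadratures. Each $\fS_k$ is countable, and $\Phi(h,\cdot)\in\cQ_k(h)$ for $\Phi\in\fS_k$.

\begin{lem}\label{rep}
Every function of $\cQ_k(h)$ is locally of the form $\Phi(h,c,\cdot)$, with $\Phi\in\fS_k$ and $c$ a vector of real constants.
\end{lem}

\pf The functions that are locally of this form include $\cK$, $h$ and the real polynomials, whose coefficients go into $c$. They satisfy (E1) and (E2), and also (E3) by the implicit function theorem in Banach spaces. This settles $k=0$, and leaves only the quadratures to be checked in the inductive step.

Given $f\in\cQ_k(h)$ defined near $[0,1]\times\{x_0\}$, cut $[0,1]$ at finitely many rational points so that a single representation of $f$ is valid near each piece. Rescaling the pieces to $[0,1]$, the quadrature of $f$ becomes, near $x_0$, a sum of quadratures of members of $\fS_k$.\fin

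Denote by $\delta\Phi(h,x)\in B^*$ the derivative of $\Phi$ with respect to $h$.

\begin{lem}\label{var}
Let $\Phi\in\fS_k$ and fix $h$. Then, for $b\in B$,
\begin{equation}\label{T}
\delta\Phi(h,x)\,b=\sum_j\int_{[0,1]^{e_j}}w_j(x,s)\,(\partial^{\alpha_j}b)\big(g_j(x,s)\big)\,ds .
\end{equation}
The sum is finite, $e_j\geq0$, and $w_j,g_j$ are analytic near the product of the domain of $\Phi(h,\cdot)$ with the cube. Moreover, $g_j\in\cQ_k(h)$, and $g_j(x,\cdot)\in\cQ_{k-1}(h)$ for each fixed $x$.
\end{lem}

\pf We follow the generation of $\Phi$. For the initial formulas the variation is $0$ or $b(x)$. A derivative in $x$ changes only the weights $w_j$ and the indices $\alpha_j$. For a composition and for an implicit function the variations are, respectively,
\[
\delta\Phi(h,\Psi)+\sum_i\partial_i\Phi(h,\Psi)\,\delta\Psi_i
\qquad\text{and}\qquad
-(\partial_y\Phi)^{-1}\,\delta\Phi(h,x,y(h,x)).
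\]
The new maps $g_j$ are old ones in which functions of $\cQ_k(h)$ have been substituted for the variables $x$. They stay in $\cQ_k(h)$. For fixed $x$ the substituted values are constants, so the last assertion is preserved too.

Finally, a quadrature of a member of $\fS_{k-1}$ turns one of the variables $x$ into a variable $s$. The maps $g_j$ are then in $\cQ_{k-1}(h)$ in all their variables, which is more than is required.\fin

Call $h$ \textbf{generic} if it has the following property. Whenever $N+1$ formulas $\Phi_0,\dots,\Phi_N$ in $N$ variables vanish at a point $(h,c)$, the functionals $\delta\Phi_i(h,c)$ are linearly dependent.

\begin{lem}\label{baire}
The generic Hamiltonians form a residual, hence dense, subset of $B$.
\end{lem}

\pf There are countably many tuples $\Phi=(\Phi_0,\dots,\Phi_N)$, so we may fix one. Let $(h,c)$ be a zero of $\Phi$ at which the $\delta\Phi_i$ are independent. There are a subspace $V\subset B$ of dimension $N+1$ and an open neighborhood $O$ of $(h,c)$ on which $\delta\Phi|_V$ is invertible. Take a smaller neighborhood $B'\times C\subset O$, with $B'$ a closed ball and $C$ a compact box. By separability, countably many such neighborhoods cover all these zeros. So it suffices to show that
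\[
S=\{h\in B':\Phi(h,c)=0\text{ for some }c\in C\}
\]
is nowhere dense.

The set $S$ is closed because $C$ is compact. For any $h_0$, the pairs $(v,c)\in V\times\R^N$ with $(h_0+v,c)\in O$ and $\Phi(h_0+v,c)=0$ form a smooth manifold of dimension $N$. Its projection to $V$ has measure zero. Hence $S$ contains no ball around $h_0$.\fin

\subsection{Lowering the number of quadratures}

The following lemma is proved in the Appendix.

\begin{lem}\label{wf}
Let $\cC$ contain the polynomials and satisfy (E1)--(E3). Let $T$ be a distribution on $\R^m$ given by a finite sum
\[
T(b)=\sum_j\int_{[0,1]^{e_j}}w_j(s)\,(\partial^{\alpha_j}b)(g_j(s))\,ds,
\]
with $w_j$ smooth and $g_j\in\cC$ near the cubes. Let $\sigma$ be an analytic embedding of an open interval, with image $\Gamma$. Suppose that, for $b$ supported near some point of $\Gamma$,
\[
T(b)=\int Db(\sigma(t))\cdot v(t)\,dt,
\]
where $v$ is smooth and nowhere tangent to $\Gamma$. Then some non-constant curve of class $\cC$ takes its values in $\Gamma$.
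\end{lem}

\begin{thm}\label{gen}
If $h\in B$ is generic, then no non-constant curve that can be constructed from $\cK\cup\{h\}$ takes its values in an arc of an orbit of $h$.
\end{thm}

\pf Suppose that there is such a curve. After restricting its domain, it belongs to some $\cQ_k(h)$. Among all such curves and all arcs, choose $\sigma$ with $k\geq0$ minimal. Restricting further, we may assume the following:
\begin{itemize}
\item $\sigma(t)=\Phi(h,c,t)$, with $c\in\R^N$ and the components of $\Phi$ in $\fS_k$ (Lemma \ref{rep});
\item $\sigma$ is an embedding, and $\dot\sigma=\mu\,X_h(\sigma)$ with $\mu(t)\neq0$;
\item $\sigma$ lies in a flow box of $X_h$, on which there is a first integral $I$ with $dI\wedge dh\neq0$.
\end{itemize}
The function $I$ exists because a flow box carries $m-1\geq3$ independent first integrals. It need not be constructible. Note that $X_I$ is nowhere tangent to $\sigma$.

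\emph{Step 1: the formula solves the linearized equation.} For each rational $t$, the components of
\[
R_t(h',c')=\partial_t\Phi(h',c',t)\wedge X_{h'}\big(\Phi(h',c',t)\big)
\]
are formulas in $N$ variables that vanish at $(h,c)$. As $h$ is generic, their variations at $(h,c)$ span a space of dimension at most $N$. Let $B_0\subseteq B$ be their common kernel, which has codimension at most $N$. By continuity, $\delta R_t(h,c)\,b=0$ for all $b\in B_0$ and all $t$ in the interval.

In terms of $\zeta_b(t)=\delta\Phi(h,c,t)\,b$, this equation reads
\[
\big(\dot\zeta_b-\mu\,DX_h\cdot\zeta_b-\mu\,X_b\big)\wedge X_h=0\qquad\text{along }\sigma .
\]
We apply $DI$ to the expression in parentheses, and use the identity $DI\cdot X_h=0$ together with its derivative in the direction $\zeta_b$. The result is
\begin{equation}\label{lin}
\frac{d}{dt}\big(DI(\sigma)\cdot\zeta_b\big)=\mu\,\{I,b\}(\sigma)=-\mu\,Db(\sigma)\cdot X_I(\sigma),\qquad b\in B_0 .
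\end{equation}

\emph{Step 2: an identity of distributions.} Take $N+1$ disjoint intervals $[t_i,t_i']$, with $t_i<t_i'$, in the domain of $\sigma$. Define
\[
T_i(b)=-\big[DI(\sigma)\cdot\zeta_b\big]_{t_i}^{t_i'},\qquad
S_i(b)=\int_{t_i}^{t_i'}\mu\,Db(\sigma)\cdot X_I(\sigma)\,dt .
\]
By \eqref{lin}, the $N+1$ functionals $T_i-S_i$ vanish on $B_0$. So there are constants $a_i$, not all zero, such that
\begin{equation}\label{id}
\sum_i a_iT_i=\sum_i a_iS_i\qquad\text{on all of }B .
\end{equation}
By Lemma \ref{var}, the left side has the form considered in Lemma \ref{wf}, with $g_j\in\cQ_{k-1}(h)$. Both sides are compactly supported distributions, and the polynomials are dense in $C^\infty(\R^m)$. Hence \eqref{id} is an equality of distributions.

\emph{Step 3: the contradiction.} Choose $i$ with $a_i\neq0$. Near an interior point of $\sigma([t_i,t_i'])$, the right side of \eqref{id} is the line integral of Lemma \ref{wf}, with $v=a_i\mu X_I(\sigma)$. If $k=0$, the left side has finite support, while the support of the right side contains an arc. This is impossible. If $k\geq1$, Lemma \ref{wf} gives a non-constant curve of $\cQ_{k-1}(h)$ with values in the same arc of an orbit, against the minimality of $k$.\fin

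\begin{rem}
The constants in a construction may depend on $h$ in any way. Thus Theorem \ref{gen} excludes formulas adapted to one Hamiltonian and one orbit, and not only formulas for the general solution. It also holds whatever the parametrization of the orbit. For $m=2$ the function $I$ does not exist, and indeed the orbits are then level curves of $h$.
\end{rem}

\section{From exact solvability to zero defect}

We return to the pair $(H,F)$. A positive defect means that there is one degree of freedom, besides that of $H$, about which the known integrals say nothing. The following is a special case of Lie's normal form for function groups.

\begin{lem}\label{nf}
If $d>0$, then around each $a\in A_{\rm reg}$ there are analytic canonical coordinates $(Q,P)$ in which
\[
H=P_1,\qquad F=f(P_1,w),\qquad w=(Q_3,\dots,Q_n,P_3,\dots,P_n).
\]
\end{lem}

\pf Near $a$ the brackets $\{G_i,G_j\}$ are functions of $G$, so the fields $X_{G_i}$ span an integrable distribution of rank $l$. Let $\mathfrak p$ be the algebra of germs at $a$ that commute with all the $G_i$. These are the functions on the local space of leaves. By the Jacobi identity, $\mathfrak p$ is closed under brackets, and its Hamiltonian fields span $\mathsf{Ker}\,DG(a)$.

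Since $d>0$, the form $\omega$ does not vanish on this kernel. So there is $P_2\in\mathfrak p$ for which the derivation $\{\cdot,P_2\}$ of $\mathfrak p$ is a non-vanishing vector field on the space of leaves. Straightening it gives $Q_2\in\mathfrak p$ with $\{Q_2,P_2\}=1$.

As in the proof of Darboux's theorem, this pair can be completed to canonical coordinates. The functions $H$ and $F$ commute with $Q_2$ and $P_2$, so they depend only on the other $2n-2$ coordinates. The Carath\'eodory--Jacobi--Lie theorem \cite{lm} says that a function with non-zero differential is locally one of a set of canonical coordinates. Hence we can choose those $2n-2$ coordinates with $P_1=H$. Finally, $\{F,P_1\}=0$ means that $F$ does not depend on $Q_1$.\fin

\begin{thm}\label{B}
Suppose that $d>0$. Let $a\in A_{\rm reg}$, and let $\cK$ be any countable set of functions. Then there is an analytic canonical transformation $\psi$, from an open subset of $\R^{2n}$ onto a neighborhood of $a$, with the following property. The Hamiltonian $H\circ\psi$ has no equilibria, and no non-constant curve with values in an arc of one of its orbits can be constructed from $\cK$, $H\circ\psi$ and $F\circ\psi$.
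\end{thm}

\pf Take $(Q,P)$ and $f$ as in Lemma \ref{nf}. By Lemma \ref{baire}, with $m=4$ and with the components of $f$ added to $\cK$, there is a generic $h$ as close as we like to the linear function $p_1$. Such an $h$ takes the value $H(a)$ at a point $y_0\in\R^4$ where $dh\neq0$.

By the Carath\'eodory--Jacobi--Lie theorem, there is an analytic canonical map $\chi$, defined near $y_0$, whose $P_1$-component is $h$. Adding constants to its other components, we arrange that $\chi(y_0)=(Q_1,Q_2,P_1,P_2)(a)$. Let $\psi(y,w)$ be the point with coordinates $(\chi(y),w)$. Then $\psi$ is canonical, and
\[
H\circ\psi=h(y),\qquad F\circ\psi=f(h(y),w).
\]
The trajectories of $H\circ\psi$ are the curves $(y(t),w_0)$, where $y(t)$ is a non-constant trajectory of $h$. Anything constructed from $\cK$, $H\circ\psi$ and $F\circ\psi$ is also constructed from $\cK$, $f$ and $h$. So the $y$-component of a curve as in the statement would contradict Theorem \ref{gen}.\fin

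The condition $d=0$ is preserved by canonical transformations and by restriction to connected open sets. Putting Theorems \ref{A} and \ref{B} together, we arrive at the announced characterization.

\begin{thm}\label{main}
For a non-constant analytic Hamiltonian $H$ and a finite list $F$ of analytic first integrals on a connected open set, the following statements are equivalent:
\begin{enumerate}
\item the defect of $(H,F)$ is zero;
\item for every local analytic canonical transformation $\psi$, all the trajectories of $H\circ\psi$ can be constructed from $H\circ\psi$ and $F\circ\psi$, locally with one quadrature;
\item for every such $\psi$, at least one arc of one orbit of $H\circ\psi$ has a parametrization that can be constructed from $H\circ\psi$ and $F\circ\psi$.
\end{enumerate}
\end{thm}

\begin{rem}
A particular system with $d>0$ may well be solvable. In Example 1, the list $F=(L_3)$ has defect $1$, but the missing integrals happen to be polynomials in the given coordinates. Theorem \ref{main} says that such solvability can never be deduced from local, canonically invariant properties of $(H,F)$. It does not conflict with criteria that use additional known objects or that concern special level sets.
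\end{rem}

\section*{Conclusions}

Given an analytic Hamiltonian and some of its first integrals, one takes Poisson brackets until no new independent function appears, and computes the number \eqref{defect}. There are then two cases.

\smallskip

\textbf{If the defect is zero}, the trajectory through any point is obtained as follows:
\begin{itemize}
\item rescale as in \eqref{lift}, and make the integrals independent by Proposition \ref{key};
\item compute the quadrature \eqref{W} and the functions \eqref{ints};
\item apply Corollary \ref{full} to these functions, and project the result by $\pi$.
\end{itemize}

\textbf{If the defect is positive}, no method based on the operations (E1)--(E4) and on quadratures can work in all canonical coordinates, even if it aims at a single orbit.

\section*{Appendix}

We prove Lemma \ref{wf}. The class $\cC$ contains the polynomials and satisfies (E1)--(E3). We begin with a standard fact of analytic geometry, keeping track of the class.

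\begin{lem}\label{cover}
Let $f,g\in\cC$ be vector-valued functions on an open set $U\subseteq\R^e$. Then $f^{-1}(0)$ is a countable union of images of maps $\varrho\in\cC$, defined on open balls of dimension $\geq0$, such that each $g\circ\varrho$ has constant rank.
\end{lem}

\pf We use induction on $e$, the case $e=0$ being trivial. We may assume that $U$ is a ball and, taking a sum of squares, that $f$ is scalar.

If $f\not\equiv0$, each of its zeros lies on one of the hypersurfaces $\{\partial^\alpha f=0,\ d\partial^\alpha f\neq0\}$. By (E3), these are covered by countably many graphs $\varrho\in\cC$ over balls of dimension $e-1$. We apply the induction hypothesis to $f\circ\varrho$ and $g\circ\varrho$.

If $f\equiv0$, the set where $g$ has maximal rank is a countable union of balls. Its complement is the zero set of a non-zero function of $\cC$, to which the previous case applies.\fin

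We use the following properties of the wave front set $WF$ \cite[Sections 8.1 and 8.2]{ho}. It transforms as a subset of the cotangent bundle, and it is not enlarged by derivatives or smooth factors. If $(x,\xi)\notin WF(T)$, then the Fourier transform of $\chi T$ decays rapidly in the direction $\xi$ for every cutoff $\chi$ supported close enough to $x$. The wave front set of the characteristic function of a cube consists of covectors conormal to its open faces. Finally, if $\nu$ has compact support and $(x,\xi)\in WF(g_*\nu)$, then $x=g(s)$ for some $s\in\mathsf{supp}\,\nu$ such that $\xi\cdot Dg(s)$ is zero or belongs to $WF(\nu)$.

\medskip

\noindent\textit{Proof of Lemma \ref{wf}}. By these properties, $WF(T)$ is contained in the union of the sets
\[
\big\{(g_j(s),\xi):\ s\in S,\ \ \xi\cdot D(g_j|_S)(s)=0\big\},
\]
where $S$ runs over the open faces of the cubes, including their interiors and vertices. Each of these sets is the image, under a map of $\cC$, of the zero set of a map of $\cC$. By Lemma \ref{cover}, it is covered by the images of countably many constant rank maps $\kappa=(\kappa_1,\kappa_2)\in\cC$, with values in $\R^m\times\R^m$, that satisfy $\kappa_2\cdot d\kappa_1=0$.

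Restricting to small affine slices transverse to their fibers, we may take these maps to be immersions. The identity $\kappa_2\cdot d\kappa_1=0$ makes them isotropic, so their domains have dimension at most $m$.

We now bound $WF(T)$ from below. Near the given point, take coordinates $(t,y)$ with $\sigma(t)=(t,0)$. Let $\xi$ be conormal to $\Gamma$, with $\xi\cdot v(t_0)\neq0$. Let $\chi\geq0$ be a cutoff with small support that is positive at $\sigma(t_0)$. Then
\[
T\big(\chi\,e^{-i\tau\xi\cdot y}\big)=-i\tau\int\chi(t,0)\,\xi\cdot v(t)\,dt+O(1),
\]
which does not decay as $\tau\to\infty$. Hence $WF(T)$ contains a non-empty open subset $O$ of the conormal bundle of $\Gamma$. The set $O$ is an analytic manifold of dimension $m$.

Since $O$ is covered by countably many of our immersions, one of them, say $\kappa$, has an $m$-dimensional domain in which $\kappa^{-1}(O)$ has positive measure. Take a point of $\kappa^{-1}(O)$ all of whose neighborhoods meet this set in positive measure. The local analytic equations of $O$, composed with $\kappa$, vanish on a set of positive measure, and therefore on a ball around that point.

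So $\kappa$ maps this ball onto an open subset of $O$. Consequently $\kappa_1$ is non-constant on the ball and takes its values in $\Gamma$. Its restriction to a suitable segment is the required curve.\fin

\end{document}
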